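# Column numbers of polytopal Δ-modular matrices in large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nill proved that a polytopal totally unimodular matrix with $m\ne5$ rows has at most $\lfloor (m+1)^2/4\rfloor$ distinct columns, and asked for sharp analogues when determinants are bounded by $\Delta$. We show that for every $\Delta$ and all large $m$ the maximum is $\lfloor (m+1+\kappa(\Delta))^2/4\rfloor+c_\Delta$. Here $c_\Delta$ is a constant, and $\kappa(\Delta)=\Delta+O(\Delta^{3/4})$ is defined by an extremal problem for difference sets. For $\Delta=2,3$ the maximum is exactly $\lfloor (m+\Delta)^2/4\rfloor$. The same method determines the unrestricted column number of $\Delta$-modular matrices up to an additive constant.

## 1. Introduction

We identify a matrix having distinct columns with its set of columns. A finite set $X\subset\mathbb Z^m$ of rank $m$ is **$\Delta$-modular** if all its $m\times m$ determinants have absolute value at most $\Delta$. It is **polytopal** if some integral functional equals $1$ on $X$, and **odd** if some integral functional is odd on $X$. We consider four maxima over $\Delta$-modular sets:

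- $p_\Delta(m)$, the size of a polytopal set;
- $p^*_\Delta(m)$, the size of an odd set, counted up to sign;
- $h_\Delta(m)$, the number of nonzero vectors, counted up to sign;
- $h^*_\Delta(m)$, the number of nonzero pairwise non-parallel vectors.

### Previous results

Nill [N] proved that $p_1(m)=\lfloor(m+1)^2/4\rfloor$ for $m\ne5$ and that $p_1(5)=10$. As he notes, this and its odd version also follow from earlier work of Lee [L]. Nill poses the corresponding problem for lattice points and vertices of $\Delta$-modular polytopes as an open question.

For $\Delta\ge2$, the best upper bounds I know on $p_\Delta(m)$ come from the unrestricted problem, so their leading term is at least $m^2/2$.

- Paat, Stallknecht, Walsh and Xu [PSWX] proved $h^*_\Delta(m)\le\binom{m+1}2+80\Delta^7m$ for large $m$, improving on Geelen, Nelson and Walsh [GNW].
- Kroeker and Lund [KL] transferred this bound to $h_\Delta$ with an additive loss of $3(\Delta-1)$. They also proved $h_\Delta(m)\le(2\Delta-1)\binom{m+1}2$ for all $m$; see also [PGTM].
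- For large $m$, the formula $h^*_\Delta(m)=\binom{m+1}2+(\Delta-1)(m-1)$ holds for $\Delta=2$ [LPSX, OW] and $\Delta=3$ [PWX].

Lee, Paat, Stallknecht and Xu [LPSX] conjectured that $h_\Delta(m)=\binom{m+1}2+(\Delta-1)m$ and proved this for $\Delta=2$. Averkov and Schymura [AS] disproved it for $\Delta=4,8,16$.

### New results

The **excess** of a finite nonempty set $Q$ of lattice points is $\operatorname{exc}Q=|Q|-1-\dim Q$, where $\dim$ is affine dimension. Define
$$\kappa(\Delta)=\sup\{\operatorname{exc}Q:\ s\ge0,\ Q\subset\mathbb Z^s\text{ full-dimensional},\ Q-Q\text{ is }\Delta\text{-modular}\}.$$

**Theorem A.** For every $\Delta\geq 1$ there is an integer $c_\Delta\ge0$ such that, for all sufficiently large $m$,
$$p_\Delta(m)=\Big\lfloor\frac{(m+1+\kappa(\Delta))^2}{4}\Big\rfloor+c_\Delta .$$
For $\Delta\in\{2,3\}$ and all sufficiently large $m$, we have $p_\Delta(m)=\lfloor(m+\Delta)^2/4\rfloor$.

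**Theorem B.** We have $\Delta-1\le\kappa(\Delta)<10\Delta/7$ and $\kappa(\Delta)=\Delta+O(\Delta^{3/4})$. If $4\mid\Delta$, then $\kappa(\Delta)\ge\Delta$. For $\Delta=1,\dots,7$ the values of $\kappa$ are $0,1,2,4,4,5,6$.

**Corollary C.** Fix $\Delta$ and let $d$ be large. Consider lattice $d$-polytopes in which every lattice $d$-simplex has normalized volume at most $\Delta$. Their maximum number of lattice points is $p_\Delta(d+1)$. Their maximum number of vertices lies between $\lfloor(d+1+\Delta)^2/4\rfloor$ and $p_\Delta(d+1)$. For $\Delta=2,3$ both maxima equal $\lfloor(d+1+\Delta)^2/4\rfloor$.

**Theorem D.** For fixed $\Delta$, each of the following is constant for all sufficiently large $m$:
$$p^*_\Delta(m)-\Big\lfloor\frac{(m+1+\kappa(\Delta))^2}4\Big\rfloor,\qquad h_\Delta(m)-\binom{m+1}2-\kappa(\Delta)m,\qquad h^*_\Delta(m)-\binom{m+1}2-\kappa(\Delta)m .$$

Theorem D replaces $80\Delta^7$ by the optimal coefficient. The conjectured coefficient $\Delta-1$ is asymptotically correct. It is exact for $\Delta=3,5,6,7$ and wrong for every multiple of $4$.

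I do not compute the thresholds on $m$, the constants $c_\Delta$ for $\Delta\ge4$, or the constants in Theorem D.

The proof finds a highly connected graph inside any dense $\Delta$-modular set. It then shows that a nearly extremal set lies, up to boundedly many elements, in a difference set. Difference-set constructions appear in [LPSX, AS], and counting by residue classes is used in [AS]. Lemmas 5.1 and 5.5 adapt the clique-extension and spike arguments of [PSWX].

## 2. Conventions and tools

For a subset $S$ of a lattice $\Lambda$, let $\langle S\rangle$ be the group it generates, and put $\operatorname{ind}S=[\Lambda\cap\operatorname{span}S:\langle S\rangle]$. If the disjoint union $S\cup T$ is linearly independent, then
$$\operatorname{ind}(S\cup T)=\operatorname{ind}S\cdot\operatorname{ind}(T\bmod\operatorname{span}S),\tag{1}$$
where the last index is taken in the quotient lattice.

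Call a finite set of any rank $\Delta$-modular if all its independent subsets have index at most $\Delta$. By (1), this agrees with the earlier definition in full rank. Also by (1), the image of a $\Delta$-modular set modulo the span of an independent subset $S$ is $\lfloor\Delta/\operatorname{ind}S\rfloor$-modular.

Allowing smaller rank does not change our four maxima. Indeed, a set of smaller rank can be enlarged by a vector that is primitive modulo its span, with the functional extended suitably. So the maxima increase with $m$, and extremal sets have full rank.

We use the following classical results.

- **Heller [H].** A $1$-modular set of rank $r$ has at most $\binom{r+1}2$ nonzero elements up to sign.
- **Seymour [S].** A simple regular matroid of rank $r$ is graphic, cographic or $R_{10}$, or its ground set splits into two parts of ranks $r_1,r_2<r$ with $r_1+r_2\le r+2$. This follows from the decomposition theorem: in a simple binary matroid, the two sides of a $k$-sum, $k\le 3$, have ranks at least $k$ and rank sum at most $r+k-1$.
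- **Camion [C].** Totally unimodular matrices with the same support differ by sign changes of rows and columns.
- **Mader** (see [D]). A graph of average degree at least $4K$ has a $K$-connected subgraph.
- **Jung; Larman–Mani** (see [D]). For each $t$, in a sufficiently highly connected graph any $t$ disjoint pairs of vertices can be joined by disjoint paths.
- **Erdős–Rado [ER].** Every sufficiently large family of sets of bounded size contains $n$ sets whose pairwise intersections all coincide.

We need one consequence of the linking theorem.

**(K)** *For each $t$, the following holds in every sufficiently highly connected graph. Given disjoint nonempty vertex sets $T_i$ of total size at most $t$, the vertices can be partitioned into connected sets $V_i\supseteq T_i$.*

To see this, order each $T_i$. For each consecutive pair choose a neighbour of each member, with all chosen vertices distinct and outside $\bigcup T_i$. Link these pairs of neighbours by disjoint paths avoiding $\bigcup T_i$. Then add the remaining vertices one at a time to an adjacent set.

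## 3. The constant κ: proof of Theorem B

The set $\{0,\dots,\Delta\}$ gives $\kappa(\Delta)\ge\Delta-1$. A $3\times3$ determinant with entries in $[-1,1]$ has absolute value at most $4$. Hence $\{0,\dots,t\}\times\{0,1\}^2$ gives $\kappa(4t)\ge4t$.

For the upper bounds, fix an attainable positive excess. Among full-dimensional sets with this excess and a $\Delta$-modular difference set, choose $Q\subset\Lambda=\mathbb Z^s$ with $s$ minimal.

Call a nonzero $u\in Q-Q$ **repeated** if $u=q-q'=p-p'$ with $q,q',p,p'\in Q$ and $q\ne p$. We then call $\tau=q-p$ a **shift** of $u$. Note that $u\pm\tau\in Q-Q$. In particular, vertices of $\operatorname{conv}(Q-Q)$ are not repeated. Minimality gives:

**(∗)** *If a nonzero $u\in Q-Q$ is not repeated, and $\lambda u\notin Q-Q$ for all $\lambda>1$, then $u$ is not primitive.*

Otherwise projection along $u$ would identify exactly one pair of points, preserving the excess and lowering the dimension.

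Let $D\le\Delta$ be the largest absolute determinant in $Q-Q$. By multilinearity it is attained at vertices $b_1,\dots,b_s$ of $\operatorname{conv}(Q-Q)$. None of these is primitive, so $2^s\le D$.

Put $L=\langle b_1,\dots,b_s\rangle$. Let $N$ consist of one vector from each pair $\pm u$ of nonzero elements of $L\cap(Q-Q)$, including all the $b_k$. Every basis in $N$ has absolute determinant $D$, so $N$ is $1$-modular in $L$.

Let $N_1,\dots,N_t$ be the connected components of the vector matroid of $N$, with spans $U_i$ of dimensions $s_i$. Then $\mathbb R^s=\bigoplus U_i$. By Heller's bound, $N_i$ consists of $s_i$ of the $b_k$ and at most $\binom{s_i}2$ other vectors.

**Lemma 3.1.** The components can be ordered so that all shifts of elements of $N_i$ lie in $Z_i=U_1+\dots+U_{i-1}$.

*Proof.* Draw an arc $i\to k$ if some element of $N_i$ has a shift with nonzero $U_k$-component. We must exclude directed cycles, including loops. Suppose $i_1\to\dots\to i_r\to i_1$ is a shortest one, witnessed by $u_a\in N_{i_a}$ with shifts $\tau_a$. Indices $a$ are taken modulo $r$.

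Adjoining the $U_{i_a}$-component of $\tau_{a-1}$ to $N_{i_a}$ gives a connected matroid. So this component lies in a circuit with $u_a$. Hence it has nonzero $u_a$-coordinate in some basis of $N_{i_a}$ containing $u_a$. Combine these bases with bases of the other components.

Now replace each $u_a$ by $u_a+\varepsilon_a\tau_a\in Q-Q$, where $\varepsilon_a=\pm1$. This multiplies the determinant by $\det(I+M)$, where $M_{ba}$ is the $u_b$-coordinate of $\varepsilon_a\tau_a$. As the cycle is shortest, $M_{ba}\ne0$ exactly when $b=a+1$. Thus $\det(I+M)=1\pm\prod_aM_{a+1,a}$. For suitable signs this exceeds $1$, contradicting the choice of $D$. ∎

Put $\Lambda_i=L+(\Lambda\cap Z_i)$, $\delta_i=[\Lambda_i:L]$ and $r_i=s_i+\dots+s_t$. The number $\delta_i$ is the index of the set of those $b_k$ lying in $Z_i$. The other $r_i$ vectors $b_k$ are not primitive, so (1) gives $\delta_i\le 2^{-r_i}D$.

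For all $n\ge1$,
$$\binom n2\le\tfrac37(2^n-1),\qquad \binom n2\le\tfrac67(2^{3n/4}-1).$$
Check $n\le5$ directly; after that the left side grows by a factor of at most $3/2$ per step. For $\theta>0$, the sum $\sum_i(2^{\theta s_i}-1)2^{-\theta r_i}$ telescopes to less than $1$. Therefore
$$\sum_i\binom{s_i}2\delta_i\le\tfrac37D,\qquad \sum_i\binom{s_i}2\delta_i^{3/4}\le\tfrac67D^{3/4}.\tag{2}$$

**The linear bound.** By Lemma 3.1, all pairs in $Q$ with difference $u\in N_i$ lie in a single coset of $\Lambda_i$. No two of these pairs lie in the same coset of $L$. Indeed, a shift $\tau\in L\cap Z_i$ would give independent vectors $u\pm\tau\in\pm N$ of index at least $2$ in $L$.

So there are at most $\delta_i$ such pairs. Since $|Q|$ is at most $D$ plus the number of pairs congruent modulo $L$, we get
$$\operatorname{exc}Q\le D-1+\sum_i\binom{s_i}2\delta_i<\tfrac{10}7\Delta.\tag{3}$$

**The asymptotic bound.** Put $E(\Delta)=\kappa(\Delta)-\Delta+1\ge0$, and take $\operatorname{exc}Q=\kappa(\Delta)$. Each repeated $u\in N_i$ determines a coset of $\Lambda_i$ as above. Keep the inclusion-maximal ones among all these cosets. They are disjoint, because the $\Lambda_i$ form a chain.

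The set $(Q-Q)\cap\Lambda_i$ spans and is $\delta_i$-modular in $\Lambda_i$. So a coset of $\Lambda_i$, which consists of $\delta_i$ cosets of $L$, contains at most $\kappa(\delta_i)+s+1=\delta_i+E(\delta_i)+s$ points of $Q$.

Outside the kept cosets, pairs congruent modulo $L$ have non-repeated differences, so there are at most $\binom{s+1}2$ of them. Hence
$$|Q|\le D+\binom{s+1}2+\sum_i\binom{s_i}2\big(E(\delta_i)+s\big),$$
and so
$$E(\Delta)\le(\log_2\Delta)^3+\sum_i\binom{s_i}2E(\delta_i).$$
Choose $C$ with $(\log_2x)^3\le Cx^{3/4}/7$ for all $x\ge1$. Since $\delta_i<\Delta$, induction and (2) give $E(\Delta)\le C\Delta^{3/4}$.

**Small values.** If $\Delta\le7$, then $s\le2$. By (3), $\operatorname{exc}Q\le D-1$ unless $N$ is connected of rank $2$.

In that case $|N|=3$, $Z_1=0$ and $\delta_1=1$, so $\operatorname{exc}Q\le D$. No element of $N$ is repeated, and each lies in a basis of maximal determinant. By (∗), the three elements are $\ell_1,\ell_2,\ell_3\ge2$ times primitive vectors. Each of the three pairwise products of the $\ell_i$ divides $D\le7$, which forces $D=4$. With the lower bounds, this proves Theorem B. ∎

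## 4. Dense sets contain highly connected graphs

Call $A\subset\Lambda$ **symmetric** if $A=-A$ and $0\notin A$, and put $\nu(A)=|A|/2$. A **$K$-scaffold** of $A$ is an affinely independent set $V\subset\Lambda$ whose graph is $K$-connected, where $u,v\in V$ are adjacent if $u-v\in A$.

**Proposition 4.1.** For all $\Delta$ and $K$ there is $C_0(\Delta,K)$ such that every symmetric $\Delta$-modular set $A$ with $\nu(A)>C_0(\Delta,K)\operatorname{rank}A$ has a $K$-scaffold.

The proof uses two lemmas.

**Lemma 4.2.** There is $\gamma(\Delta)>0$ with the following property. Every $\Delta$-modular set $X$ of nonzero pairwise non-parallel vectors has a subset $X'$ with $|X'|\ge\gamma(\Delta)|X|$ that is $1$-modular in $\langle X'\rangle$.

*Proof.* We use induction on $\Delta$. Assume $\Delta\ge2$ and $n=|X|\ge2$.

If some $Y\subseteq X$ with $|Y|\ge n/(3\Delta)$ has $\operatorname{ind}Y>1$, then $Y$ is $\lfloor\Delta/2\rfloor$-modular in $\langle Y\rangle$, and induction applies. So assume that all subsets of at least this size have index $1$.

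Let $F'$ be a minimal flat of $X$ with more than $n/2$ elements. Its rank is at least $2$, so $\Lambda\cap\operatorname{span}F'$ is a union of three sublattices of index $2$. One of them contains a set $Y\subseteq F'$ with $|Y|>n/6$. Since $\operatorname{ind}Y=1$, the set $Y$ does not span $F'$. Hence the flat $F$ spanned by $Y$ satisfies $n/6<|F|\le n/2$.

We claim that $F$ is $1$-modular, which finishes the proof. Otherwise some basis $S$ of $F$ has index divisible by a prime $p\le\Delta$. Put $M=\langle F\rangle=\Lambda\cap\operatorname{span}F$, and choose a nonzero homomorphism $\varphi:M\to\mathbb Z/p$ vanishing on $S$.

Each $a\in X\setminus F$ is primitive in $\Lambda/M$, because $\operatorname{ind}(F\cup\{a\})=1$. So a uniformly random extension of $\varphi$ to $\Lambda$ vanishes at $a$ with probability $1/p$. Some extension therefore vanishes on a set $Y'\subseteq X\setminus F$ of size at least $n/(2p)$. Then $\langle S\cup Y'\rangle$ does not contain $M$. Thus $\operatorname{ind}(S\cup Y')>1$, a contradiction. ∎

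**Lemma 4.3.** Let $d\ge3$. Suppose that every graphic restriction $Y$ of a simple regular matroid $M$ satisfies $|Y|\le d\operatorname{rank}Y$. Then $|M|\le3d\operatorname{rank}M$.

*Proof.* Put $\phi(r)=3$ for $r\le2$ and $\phi(r)=3d(r-2)$ for $r\ge3$. We show $|M|\le\phi(r)$ by induction on the rank $r$. This is clear for $r\le2$.

Let $r\ge3$. Simple cographic matroids and $R_{10}$ have at most $3r$ elements. So in Seymour's three basic cases, $|M|\le dr\le\phi(r)$. Otherwise $|M|\le\phi(r_1)+\phi(r_2)$. If $r_1,r_2\ge3$, this is at most $\phi(r)$. If not, it is at most $\phi(r-1)+3\le\phi(r)$. ∎

*Proof of Proposition 4.1.* A line through $0$ contains at most $\Delta$ pairs $\pm a$ of $A$. So for large $C_0$, Lemmas 4.2 and 4.3 give a set $Y\subseteq A$ that is $1$-modular in $\langle Y\rangle$, has a simple graphic matroid, and satisfies $|Y|>4K\operatorname{rank}Y$.

Represent this matroid by a connected simple graph $G$. Its average degree is at least $4K$. The coordinates of $Y$ with respect to a spanning tree form a totally unimodular matrix with the same support as the network matrix of $G$. By Camion's theorem, there are affinely independent points $x_v\in\Lambda$ such that each edge $uv$ corresponds to $\pm(x_u-x_v)$. Now apply Mader's theorem. ∎

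## 5. The structure around a scaffold

Fix $\Delta$ and put
$$\kappa=\kappa(\Delta),\qquad \rho=(\kappa+1)(4\Delta+1)+4\Delta,\qquad \eta=4\Delta^2+1 .$$
Fix $K=K(\Delta)\ge3\rho$ large enough for the two applications of (K) in Lemmas 5.1 and 5.2. From now on, unspecified constants depend only on $\Delta$.

Let $A$ be symmetric and $\Delta$-modular of rank $m$. Replacing the lattice by a sublattice, we assume $\Lambda=\langle A\rangle$. Let $V$ be an inclusion-maximal $K$-scaffold, with graph $G$, and put
$$W=\operatorname{span}(V-V),\qquad w=\dim W=|V|-1,\qquad j=m-w.$$

Each $y\in W$ has unique coordinates $y=\sum_{v\in V}y_vv$ with $\sum y_v=0$. Supports and norms refer to these coordinates, and $y(R)=\sum_{v\in R}y_v$. For points of $\operatorname{aff}V$ we use barycentric coordinates.

A **complement** is a set $B\subseteq A$ that maps bijectively to a basis of $\mathbb R^m/W$. Let $\pi_B$ be the projection onto $W$ along $\operatorname{span}B$, and let $D_B=[\Lambda:\langle B\cup(V-V)\rangle]$. A spanning tree of $G$ shows that $D_B\le\Delta$.

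Let $F\subseteq V-V$ be the edge vectors of a forest in the complete graph on $V$, with components $V_0,\dots,V_l$. The map $y\mapsto(y(V_1),\dots,y(V_l))$ identifies $\langle V-V\rangle/\langle F\rangle$ with $\mathbb Z^l$. So for $a_1,\dots,a_l\in\Lambda$, with determinants taken relative to $\Lambda$,
$$|\det(B,a_1,\dots,a_l,F)|=D_B\,\Big|\det\big(\pi_B(a_i)(V_k)\big)_{i,k=1}^l\Big|.\tag{4}$$

**Lemma 5.1.** For $a\in A$ and any complement $B$, the vector $z=D_B\pi_B(a)$ has integer coordinates and $\|z\|_1\le4\Delta$.

*Proof.* Integrality follows from the definition of $D_B$. By (4), $|z(V_1)|\le\Delta$ whenever $V_1$ and $V\setminus V_1$ are both connected in $G$.

Suppose $\|z\|_1>4\Delta$. Then some $R\subset V$ has $|R|\le2\Delta+1\le z(R)$. Choose disjoint sets $T_0,T_1\subseteq V\setminus R$ of size $|R|$, each containing a neighbour of every vertex of $R$. By (K), they extend to a partition $V_0,V_1$ of $G-R$ into connected sets. Then both $|z(V_1)|$ and $|z(V_1\cup R)|$ are at most $\Delta$, a contradiction. ∎

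The next lemma allows us to use edges that are missing from $G$.

**Lemma 5.2.** Let $S\subseteq A$ and $F\subseteq V-V$ be disjoint, with $S\cup F$ independent. If $\dim(W\cap\operatorname{span}S)\le\max(3\rho,\eta)$, then $\operatorname{ind}(S\cup F)\le\Delta$.

*Proof.* Enlarge $F$ until $S\cup F$ spans $W+\operatorname{span}S$. Then enlarge $S$ to obtain a basis of $\mathbb R^m$. This does not decrease the index or change $W\cap\operatorname{span}S$.

Now $S=B\cup\{a_1,\dots,a_l\}$, where $B$ is a complement and $l\le\max(3\rho,\eta)$. The set $F$ is a forest with components $V_0,\dots,V_l$. Let $T_k$ consist of one vertex of $V_k$ together with all vertices of $V_k$ in the support of some $\pi_B(a_i)$. By Lemma 5.1, these sets have total size at most $4\Delta l+l+1$.

By (K), they extend to a partition of $G$ into connected sets. Replace $F$ by spanning trees of these sets in $G$. The right side of (4) is unchanged, and the left side becomes a determinant of elements of $A$. ∎

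**Lemma 5.3.** For every $n\ge\Delta+1$ there is $\sigma(n)$, depending only on $n$ and $\Delta$, with the following property. Suppose $X\subseteq A\setminus(V-V)$ lies in one coset of $W$ and $|X|>\sigma(n)$. Then there are $q\in\Lambda$, a sign $\varepsilon$, and distinct $v_1,\dots,v_n\in V$ with $\varepsilon(v_i-q)\in X$ for all $i$.

*Proof.* Fix a complement $B$. The map $\pi_B$ is injective on $X$. By Lemma 5.1, the supports of the images have size at most $4\Delta$, and each support occurs boundedly often.

The Erdős–Rado theorem and the pigeonhole principle give distinct $a_1,\dots,a_n\in X$ such that $\pi_B(a_i)$ has coordinate vector $z_0+z_i$, where:

- $z_0,\dots,z_n\in\mathbb Q^V$ have pairwise disjoint supports;
- $z_1,\dots,z_n$ have the same nonempty multiset of nonzero entries.

Thus $a_i=c+\sum_vz_i(v)v$ for a fixed vector $c$.

Put $t=\Delta+1$. Suppose some submultiset of the entries has sum $\lambda\ne0$. For $1\le i\le t$, let $V_i$ be a corresponding subset of $\operatorname{supp}z_i$. Let $V_0$ be the rest of $V$; it is nonempty because coordinates sum to zero.

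By (4) and Lemma 5.2, $D_B\lambda^t$ is a nonzero integer of absolute value at most $\Delta$. Since $D_B\le\Delta<2^t$, this forces $\lambda=\pm1$. Hence the multiset is $\{1\}$, $\{-1\}$ or $\{1,-1\}$. The first two cases give the conclusion.

In the third case $a_i=c+u_i-v_i$, where all $u_i,v_i\in V$ are distinct. Here $c\in\Lambda$, and $c\ne0$ because $a_i\notin V-V$. Either $c\notin W$, or $c$ has coordinate vector $z_0$. In both cases $c$ lies outside the span of the differences among the points $u_i,v_i$.

Therefore the $2t$ vectors $a_i$ and $v_i-u_{i+1}$, with $1\le i\le t$ and $u_{t+1}$ read as $u_1$, are independent. Their sum is $tc$, so their index is at least $t>\Delta$. This contradicts Lemma 5.2. ∎

Let $Q$ be the set of points $q\in\Lambda\cap\operatorname{aff}V$ such that $q-v\in A$ for at least $3\rho$ vertices $v\in V$. Then $V\subseteq Q$. By Lemma 5.1, each point of $Q$ has support of size at most $4\Delta+1$.

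**Lemma 5.4.**

(a) Let $R\subseteq V$ with $|R|\le\rho$, and put $Q_R=Q\cap\operatorname{aff}R$. Then $(Q_R-Q_R)\cup(A\cap\operatorname{span}(R-R))$ is $\Delta$-modular.

(b) $|Q\setminus V|\le\kappa$.

(c) All but at most $\sigma(3\rho)$ elements of $A\cap W$ lie in $Q-Q$.

*Proof.* (a) Take an independent subset. It has fewer than $\rho$ members, which are elements of $A$ and differences $q_i-q_i'$ of points of $Q_R$. Choose distinct vertices $v_i,v_i'\in V\setminus R$ with $q_i-v_i\in A$ and $q_i'-v_i'\in A$.

These new vectors are independent modulo $\operatorname{span}(R-R)$, so adjoining them does not decrease the index. After adjoining them, we may replace each $q_i-q_i'$ by $v_i-v_i'$ without changing the generated group. Now apply Lemma 5.2.

(b) Any $\kappa+1$ points of $Q\setminus V$ would lie in some $Q_R$ with $|R|\le\rho$. Then $\operatorname{exc}Q_R>\kappa$, contradicting (a).

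(c) Otherwise apply Lemma 5.3 to $X=(A\cap W)\setminus(Q-Q)$ with $n=3\rho$. The resulting point $q$ belongs to $Q$, a contradiction. ∎

Let $\bar A$ be the set of nonzero images of $A$ modulo $W$. It is symmetric and $\Delta$-modular of rank $j$.

**Lemma 5.5.** $\nu(A\setminus W)\le\nu(\bar A)+O(j)$.

*Proof.* Each element of $\bar A$ has at most $\sigma(K)$ preimages in $A$. Otherwise Lemma 5.3 gives a point $q\notin\operatorname{aff}V$ with $K$ neighbours in $V$, and $V\cup\{q\}$ is a larger $K$-scaffold.

Let $Y\subseteq\bar A$ be the set of elements with at least two preimages. It suffices to show $\nu(Y)\le C_0(\Delta,64\Delta^2)j$. If this fails, then $Y$ has a $64\Delta^2$-scaffold, whose graph has a cycle of length $l>64\Delta^2$. So there are $y_1,\dots,y_l\in Y$ with sum $0$ and with $y_1,\dots,y_{l-1}$ independent.

Choose distinct preimages $a_i^+,a_i^-$ of each $y_i$. Fix $B_0\subseteq A$ whose image completes $y_1,\dots,y_{l-1}$ to a basis. For $\varepsilon\in\{\pm\}^l$, the set $B_\varepsilon=B_0\cup\{a_i^{\varepsilon_i}:i<l\}$ is a complement. By (1), the number $D=D_{B_\varepsilon}$ does not depend on $\varepsilon$. Moreover,
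$$z_\varepsilon:=D\sum_{i=1}^la_i^{\varepsilon_i}=D\,\pi_{B_\varepsilon}(a_l^{\varepsilon_l}).$$

By Lemma 5.1, each $z_\varepsilon$ has integer coordinates and $\|z_\varepsilon\|_1\le4\Delta$. Hence the nonzero vectors $d_i=D(a_i^+-a_i^-)$ have integer coordinates, and
$$\Big\|\sum_i\varepsilon_id_i\Big\|_2=\|z_\varepsilon-z_{-\varepsilon}\|_2\le8\Delta .$$
Averaging the square over $\varepsilon$ gives $l\le\sum_i\|d_i\|_2^2\le64\Delta^2$, a contradiction. ∎

Oddness need not pass to $\bar A$, but it survives a slightly smaller contraction.

**Lemma 5.6.** If $A$ is odd, then $\nu(\bar A)\le p^*_\Delta(j+\eta)$.

*Proof.* Let $f:\Lambda\to\mathbb Z/2$ be a homomorphism equal to $1$ on $A$, and fix a complement $B$. Let $R$ be the set of vertices at which some $\pi_B(a)$, $a\in A$, has a non-integer coordinate.

The non-integer positions of $\pi_B(a)$ depend only on the class of $a$ modulo $\langle B\cup(V-V)\rangle$. There are at most $\Delta$ classes, so $|R|\le4\Delta^2$ by Lemma 5.1. Since $A$ generates $\Lambda$, every vector of $\Lambda\cap W$ has integer coordinates outside $R$.

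Split $V\setminus R$ according to the value of $f$. Let $F\subseteq V-V$ consist of a spanning tree of the complete graph on each class, and put $W_0=\operatorname{span}F$. Then $\dim W/W_0\le\eta$ and $\Lambda\cap W_0=\langle F\rangle$. So $f$ descends to the quotient lattice, and the image of $A$ modulo $W_0$ is odd.

If $S\subseteq A$ is independent modulo $W_0$, then $\dim(W\cap\operatorname{span}S)\le\eta$. By Lemma 5.2 and (1), the image of $A$ modulo $W_0$ is therefore $\Delta$-modular. It has rank at most $j+\eta$ and at least $|\bar A|$ elements. ∎

## 6. The extremal functions

We treat two cases together.

| Case | $g$ | $\alpha$ | $\beta(x)$ |
|---|---|---|---|
| general | $h_\Delta$ | $1/2$ | $\binom x2$ |
| odd | $p^*_\Delta$ | $1/4$ | $\lfloor x^2/4\rfloor$ |

In both cases $\nu(A\cap(Q-Q))\le\beta(|Q|)$. In the odd case this holds because only pairs of opposite parity contribute. By Lemmas 5.4–5.6, there is a constant $C$ such that every maximal $K$-scaffold satisfies
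$$\nu(A\cap W)\le\alpha w^2+Cw,\qquad \nu(A\setminus W)\le g(j+\eta)+Cj.\tag{5}$$

**Lemma 6.1.** There is a constant $C'$ with $g(m)\le\alpha m^2+C'm$ for all $m$.

*Proof.* Choose an integer $w_0\ge\max(K,\,2\eta,\,\eta+C/(2\alpha))$. Put $C'=\max(C_0(\Delta,w_0),\,2C+2\eta)$.

We use induction on $m$. Let $A$ be symmetric and extremal; we may assume $\nu(A)>C'm$. Then $A$ has a $w_0$-scaffold. Extend it to a maximal $K$-scaffold, so that $w\ge w_0$ and $j+\eta<m$. By (5) and induction,
$$\nu(A)\le\alpha w^2+\alpha j^2+(2\alpha\eta+C)j+C'j+\big(Cw+\alpha\eta^2+C'\eta\big).$$
Here $2\alpha\eta+C\le2\alpha w$, and the last bracket is at most $C'w$. The bound follows. ∎

**Proposition 6.2.** In either case, let $A$ be symmetric and $\Delta$-modular of sufficiently large rank $m$, with $\nu(A)\ge\alpha m^2$.

(a) Some maximal $K$-scaffold has $j=O(1)$ and $|A\setminus W|=O(1)$. Consequently, all but $O(1)$ elements of $A$ lie in $Q-Q$, where $|Q|\le m+1+\kappa$.

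(b) Some rational linear hyperplane $H$ satisfies $\nu(A\setminus H)\le\beta(m+1+\kappa)-\beta(m+\kappa)$.

*Proof.* (a) By (5) and Lemma 6.1, every maximal $K$-scaffold satisfies $\alpha m^2\le\alpha w^2+\alpha j^2+O(m)$. Thus $wj\le C''(w+j)$ for a constant $C''$.

For large $m$, Proposition 4.1 lets us choose the scaffold with $w\ge2C''$. Then $j\le2C''$. Now apply (5) and Lemma 5.4.

(b) The required bound is $m+\kappa$ in the general case and $\lfloor(m+1+\kappa)/2\rfloor$ in the odd case. If $j>0$, any rational hyperplane containing $W$ works, by (a).

Let $j=0$. Only $O(1)$ vertices lie in the support of a point of $Q\setminus V$ or of an element of $A\setminus(Q-Q)$. Choose any other vertex $v$, and let $H=\{y:y_v=0\}$. Every element of $A\setminus H$ has the form $\pm(v-q)$ with $q\in Q\setminus\{v\}$. This settles the general case.

In the odd case, choose $v$ in a largest parity class of $Q$, which is possible for large $m$. Then $q$ lies in the other class, which has at most $\lfloor|Q|/2\rfloor$ points. ∎

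### Constructions

Let $Q_0\subset\mathbb Z^s$ be full-dimensional, with excess $k$ and a $\Delta$-modular difference set. Put
$$\widehat Q=Q_0\cup\{e_{s+1},\dots,e_m\}\subset\mathbb Z^m,$$
so that $|\widehat Q|=m+1+k$.

The set $\widehat Q-\widehat Q$ is $\Delta$-modular. To see this, add one unit vector $e$ at a time. In any basis of differences, those involving $e$ are, up to sign, $e-q_1,\dots,e-q_l$. Subtract the first from the others and expand along the new row. This leaves a determinant of old differences.

The pairs not contained in $Q_0$ give pairwise non-parallel differences. Hence
$$h_\Delta(m)\ge h^*_\Delta(m)\ge\binom{m+1+k}2-\binom{|Q_0|}2.\tag{6}$$

For large $m$, let $Q_2$ consist of $\lfloor|\widehat Q|/2\rfloor$ of the new unit vectors, and put $Q_1=\widehat Q\setminus Q_2$. The set $Q_2-Q_1$ has $|Q_1||Q_2|$ elements. The sum of the coordinates belonging to $Q_2$ equals $1$ on it. Hence
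$$p^*_\Delta(m)\ge p_\Delta(m)\ge\lfloor(m+1+k)^2/4\rfloor.\tag{7}$$

### Proof of Theorem D and the first part of Theorem A

Let $\psi$ be any of the four extremal functions. Use the odd case for $p_\Delta$ and $p_\Delta^*$, and the general case for $h_\Delta$ and $h^*_\Delta$. Put $e(m)=\psi(m)-\beta(m+1+\kappa)$.

By (6) and (7) with $k=\kappa$, the integers $e(m)$ are bounded below. For $p_\Delta$ they are eventually nonnegative.

For large $m$, let $X$ be extremal and apply Proposition 6.2(b) to $A=X\cup(-X)$. The set $X\cap H$ is of the same type in a lattice of rank $m-1$. Therefore $e(m)\le e(m-1)$. So $e(m)$ is eventually constant. ∎

## 7. The exact value for Δ = 2, 3

**Lemma 7.1.** Let $\Delta\in\{2,3\}$, and let $Q\subset\Lambda$ be full-dimensional of excess $\Delta-1$. If $y\in\Lambda$ is primitive and $(Q-Q)\cup\{y\}$ is $\Delta$-modular, then $y\in Q-Q$.

*Proof.* We begin with an observation. Suppose a subspace $U$ is spanned by $d$ independent differences of index at least $2$. By (1) and $\kappa(1)=0$, the image of $Q$ modulo $U$ is an affine lattice basis.

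Let $F_1,\dots,F_n$ be the fibres, and choose $p_i,q_i\in F_i$. The cyclic differences $p_i-q_{i+1}$ sum to $x=\sum_i(p_i-q_i)\in U$, and any $n-1$ of them are independent modulo $U$. Therefore
$$|\det{}_{\Lambda\cap U}(x,b_1,\dots,b_{d-1})|\le\Delta\quad\text{for all }b_1,\dots,b_{d-1}\in(Q-Q)\cap U.\tag{8}$$

**Step 1: $Q$ has a nonzero integer affine dependency of $\ell_1$-norm at most $4$.**

Put $k=\Delta-1$. A basis of the lattice of integer affine dependencies defines a map $\zeta:Q\to\mathbb Z^k$ whose values sum to $0$. Write $\zeta(T)=\sum_{q\in T}\zeta(q)$.

For any partition $T_0,\dots,T_k$ of $Q$, we have $|\det(\zeta(T_1),\dots,\zeta(T_k))|\le\Delta$. Indeed, if this number is nonzero, it is the index in $\langle Q-Q\rangle$ of the group generated by spanning trees on the parts. These trees have $\dim Q$ edges in total, so they form a basis. For $k=1$, Step 1 follows at once.

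For $k=2$, arrange the vectors $\zeta(q)$ in angular order to form the boundary of a convex lattice polygon $P$. All triangles in $P$ have normalized area at most $3$. The width of $P$ under an integral functional $\lambda$ is half the $\ell_1$-norm of the dependency $\lambda\circ\zeta$. So we must show that $P$ has lattice width at most $2$.

Let $T$ be a largest triangle on the vertices of $P$. Then $P$ lies in the triangle $T^*$ whose edge midpoints are the vertices of $T$. If $T$ has lattice width $1$, we are done.

Up to equivalence, the only other lattice triangle of normalized area at most $3$ has vertices $(1,0),(0,1),(-1,-1)$. Then $T^*$ has vertices $(2,2),(-2,0),(0,-2)$. The polygon $P$ contains at most one of these, since otherwise it contains a triangle of area $6$. By symmetry, assume it omits the last two. All remaining lattice points of $T^*$ satisfy $|x_1-x_2|\le1$, as required.

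**Step 2: for some primitive $u$, the image of $Q$ modulo $u$ is an affine lattice basis.**

If some nonzero difference is not primitive, this follows from the opening observation. Otherwise no three points of $Q$ are collinear, so Step 1 gives a parallelogram in $Q$, with sides $u,v$.

Its diagonals have index $2\operatorname{ind}\{u,v\}\le3$. So $u,v$ form a lattice basis of their span $U$, and the observation applies to $U$. Use $u,v$ as coordinates. The fibre containing the parallelogram is exactly a unit square, since no two points of $Q$ are congruent modulo $2\Lambda$.

By (8) with $b_1=u\pm v$, the widths of the fibres under $x_1+x_2$ sum to at most $3$, and likewise under $x_1-x_2$. The square contributes $2$ to each sum. Every nonzero integer vector satisfies $|x_1+x_2|+|x_1-x_2|\ge2$.

Hence at most one other fibre is not a singleton. If there is one, it consists of two points differing by $u$ or $v$, say $u$. Projection along $u$ proves Step 2.

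**Step 3: $y\in Q-Q$.**

Let $\ell_1,\dots,\ell_n$ be the lattice lengths of the fibres modulo $u$. The cyclic differences used for (8) give $\sum\ell_i\le\Delta$. Since $\operatorname{exc}Q=\Delta-1$, it follows that
$$Q=\{x_i+cu:\ 1\le i\le n,\ c=0,\dots,\ell_i\},\qquad\sum\ell_i=\Delta,$$
for suitable points $x_i$.

Write $y=tu+\sum y_ix_i$ with integer coefficients and $\sum y_i=0$. For any ordering of the fibres, put $f_i=y_1+\dots+y_i$, with $f_0=0$. Taking the determinant of $y$ with the differences $x_i-x_{i+1}+c_iu$ gives
$$\Big|t-\sum_{i<n}f_ic_i\Big|\le\Delta\quad\text{for all integers }-\ell_{i+1}\le c_i\le\ell_i.\tag{9}$$

Let $I=\{i:y_i>0\}$, let $J$ be its complement, and put $\mu=\sum_{i\in I}y_i$.

If $\mu=0$, then $y=\pm u\in Q-Q$.

If $\mu=1$, order the fibres so that $y_1=1$ and $y_n=-1$. The extreme choices in (9) give $-\ell_n\le t\le\ell_1$, so $y\in Q-Q$.

Suppose $\mu\ge2$. For $S\in\{I,J\}$, take cyclic differences through the fibres in $S$ with sum $\big(\sum_{i\in S}\ell_i\big)u$. Together with $y$ and a spanning tree on the other $x_i$, they have absolute determinant $\mu\sum_{i\in S}\ell_i$. This forces $\Delta=\mu=2$ and $\sum_I\ell_i=\sum_J\ell_i=1$.

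Order $I$ before $J$, with the two fibres of length $1$ in adjacent positions $r,r+1$. Then $f_r=2$ and all $f_i\ge0$. The largest and smallest values of the sum in (9) differ by $f_{r-1}+4+f_{r+1}$, which must be at most $4$. Hence $f_{r-1}=f_{r+1}=0$ and $t=0$. So $y=2(x_r-x_{r+1})$, contradicting primitivity. ∎

### End of the proof of Theorem A

Let $\Delta\in\{2,3\}$, so $\kappa=\Delta-1$. Let $X$ be an extremal polytopal set of large rank $m$, and apply Proposition 6.2(a) to $X\cup(-X)$.

By the first part of Theorem A, every rational linear hyperplane misses at least $p_\Delta(m)-p_\Delta(m-1)=\lfloor(m+\Delta)/2\rfloor$ points of $X$. Hence $j=0$.

We also have $\beta(m+\Delta)\le|X|\le\beta(|Q|)+O(1)$. This forces $|Q|=m+\Delta$, so $|Q\setminus V|=\Delta-1$.

Let $y\in X$. It is primitive, because an integral functional takes the value $1$ on it. Let $R$ be the union of the supports of $y$ and of the points of $Q\setminus V$. Then $|R|\le\rho$ and $\operatorname{exc}Q_R=\Delta-1$. By Lemma 5.4(a), we may apply Lemma 7.1 to a translate of $Q_R$ in $\Lambda\cap\operatorname{span}(R-R)$. This gives $y\in Q-Q$.

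Thus $X\subseteq Q-Q$, and $|X|\le\beta(m+\Delta)=\lfloor(m+\Delta)^2/4\rfloor$. ∎

### Proof of Corollary C

Placing the lattice points of a polytope at height $1$ gives the upper bound $p_\Delta(d+1)$. Conversely, by multilinearity of the determinant, the convex hull of a polytopal $\Delta$-modular set of rank $d+1$ contains no $d$-simplex of normalized volume greater than $\Delta$. So the bound on lattice points is attained.

For vertices, take $Q_0=\{0,1\}\times\{0,e_1,\dots,e_{\Delta-1}\}\subset\mathbb Z^\Delta$, which has excess $\Delta-1$. In a $\Delta\times\Delta$ matrix of its differences, the last $\Delta-1$ rows are totally unimodular. Expanding along the first row bounds the determinant by $\Delta$.

The set $Q_2-Q_1$ from (7), with $m=d+1$, is then the vertex set of the product of a simplex and an iterated pyramid over $\operatorname{conv}(-Q_0)$. It has $\lfloor(d+1+\Delta)^2/4\rfloor$ elements. Theorem A gives equality for $\Delta=2,3$. ∎
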